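\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,float}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hdisc}{hdisc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Online Discrepancy Minimization and Online Factorization\\ in Arbitrary Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of signing vectors in $\R^m$ as they arrive, so that their signed sum is small in a given norm. The benchmark is the hereditary discrepancy of the vectors that arrive. Offline, it can be matched up to logarithmic factors in every norm, and the same is known online in the maximum norm. We show that this fails for online algorithms in general: in some norm, every randomized algorithm has competitive ratio $\Omega(m^{1/5}/\sqrt{\log m})$ against an oblivious adversary. We also give an algorithm with ratio $O(m^{1/4}\log^4 m)$ in every norm, improving on the ratio of about $\sqrt m$ obtained by passing to a Euclidean norm. For unit balls with $N\le \exp(m^{1/5})$ facets, we show that the optimal worst-case ratio is $\log N$, up to factors polylogarithmic in $m$. Our algorithms maintain a growing ellipsoid that contains the input and has small Gaussian width.
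\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that items described by vectors $v_1,\dots,v_T\in\R^m$ must be divided into two groups with nearly equal sums. The norm in which we compare the sums depends on the application. It may be the maximum norm, a matrix norm, or the worst case over a large family of linear tests. Some collections of items are much easier to divide than others, and an algorithm that sees the whole collection can take advantage of this in any norm. Often, however, each item must be placed before the next one is seen. How much does this restriction cost, when the algorithm is judged by the difficulty of the items it actually received? We show that the cost can be polynomial in the dimension, and that it is always well below $\sqrt m$.

\subsection{Discrepancy Minimization}

Let $K\subset\R^m$ be a symmetric convex body, and let $\|\cdot\|_K$ be the norm with unit ball $K$. The hereditary discrepancy of a sequence $V=(v_1,\dots,v_T)$ is
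\[
\hdisc_K(V)=\max_{S\subseteq[T]}\ \min_{x\in\{\pm1\}^S}\Big\|\sum_{t\in S}x_tv_t\Big\|_K .
\]
This is the usual benchmark for instance-dependent guarantees, beginning with Bansal's algorithm for the maximum norm~\cite{Ban10}.

\subsubsection{Offline Discrepancy Minimization via Factorization}

For a matrix $B$ with $m$ rows and a standard Gaussian vector $g$, let $\ell(B)=(\E\|Bg\|_K^2)^{1/2}$. For a positive semidefinite (PSD) matrix $X$, let $w(X)=\ell(X^{1/2})$. Define
\[
\lambda_K(V)=\min\{w(X): X\succeq v_tv_t^T\text{ for all }t\in[T]\}.
\]
The constraints say that the vectors lie in the ellipsoid $X^{1/2}B_2^m$. Equivalently, they factor as $v_t=X^{1/2}r_t$ with $\|r_t\|_2\le1$. Applying Banaszczyk's theorem~\cite{Bana98} to the vectors $r_t$ gives $\hdisc_K(V)=O(\lambda_K(V))$. Dadush, Nikolov, Talwar, and Tomczak-Jaegermann~\cite{DNTT18} proved the reverse inequality up to a factor $O(\log^{5/2}m)$. They also gave offline algorithms whose discrepancy is within polylogarithmic factors of $\hdisc_K(V)$ in any norm.

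\subsubsection{Online Discrepancy Minimization}

An online algorithm knows $K$ and $T$, and chooses $x_t\in\{\pm1\}$ after seeing $v_1,\dots,v_t$. An adaptive adversary can force discrepancy growing like $\sqrt T$~\cite{Spe77}, so we assume that the sequence is fixed in advance. We call a randomized algorithm \emph{$\rho$-competitive} for $K$ if, for every $T$ and $V$,
\[
\E\|x_1v_1+\dots+x_Tv_T\|_K\le\rho\cdot\hdisc_K(V).
\]

Improving on Alweiss, Liu, and Sawhney~\cite{ALS21}, Kulkarni, Reis, and Rothvoss~\cite{KRR24} proved an online form of Banaszczyk's theorem. Aden-Ali~\cite{AA26} has since matched their bound for the maximum norm in linear time. The theorem of~\cite{KRR24} applies to every norm, but it requires an ellipsoid containing the input to be known beforehand. Nikolov, Tang, and Ullman~\cite{NTU26} removed this requirement for the maximum norm, where they keep all prefix sums within a factor $O(\log^4 m\sqrt{\log(mT)})$ of the hereditary discrepancy.

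These results leave open whether the offline theory of~\cite{DNTT18} has an online counterpart: is there a polylogarithmically competitive algorithm for every norm? We know of no previous work on this question for general norms. Our first theorem answers it negatively.

\begin{theorem}\label{thm:lb}
For every $m\ge2^{17}$ there is a symmetric convex body $K\subset\R^m$ for which every randomized online algorithm has competitive ratio $\Omega(m^{1/5}/\sqrt{\log m})$. This holds already for sequences of at most $m$ vectors.
\end{theorem}

The theorem places no restriction on running time, and is proved in Section~\ref{sec:lb}. In the other direction, John's theorem lets us replace any norm by a Euclidean one at the cost of a factor $\sqrt m$. The average factorization algorithm of~\cite{NTU26} then gives ratio $\sqrt m$, up to logarithmic factors. We halve this exponent.

\begin{theorem}\label{thm:ub}
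For every symmetric convex body $K\subset\R^m$ there is a randomized online algorithm such that, for every sequence $V$ and every $t\in[T]$,
\[
\E\|x_1v_1+\dots+x_tv_t\|_K=O\big(m^{1/4}\log^4(2m)\big)\cdot\hdisc_K(v_1,\dots,v_t).
\]
With probability at least $1-1/T$, the same bound multiplied by $O(\sqrt{\log 2T})$ holds for all the prefix sums at once.
\end{theorem}

\subsubsection{Norms with Few Facets}

When the unit ball is a polytope with not too many facets, our upper and lower bounds agree up to factors polylogarithmic in the dimension.

\begin{theorem}\label{thm:facets}
If $K\subset\R^m$ is a symmetric polytope with at most $2N$ facets, then there is an $O(\log(2N)\log^{5/2}(2m))$-competitive algorithm for $K$. Conversely, whenever $4\le2m\le N\le\exp(m^{1/5})$, there is such a polytope for which every algorithm has ratio $\Omega(\log N/\log^{3/2}m)$.
\end{theorem}

Such a norm is a subspace of $\ell_\infty^N$, so~\cite{NTU26} applies to it, with a ratio of $O(\log^4N\sqrt{\log(NT)})$. The difference matters when $N$ is much larger than $m$.

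\paragraph{A Remark on What Remains Open.} We do not determine the optimal exponent for general norms, which lies between $1/5$ and $1/4$. We also make no claim about running time. The algorithm of Theorem~\ref{thm:ub} uses exponentially large nets.

\subsection{Online Factorization}

Our algorithms solve the following deterministic problem. After receiving $v_t$, an \emph{online factorization algorithm} outputs a PSD matrix $Y_t$ such that
\[
Y_t\succeq Y_{t-1}\qquad\text{and}\qquad Y_t\succeq v_tv_t^T .
\]
Its \emph{value} at time $t$ is $w(Y_t)$. This is the semidefinite form of the online matrix factorization model of~\cite{NTU26}, with $w$ as the objective. Growing ellipsoids have also been studied for rounding convex hulls in a stream~\cite{MMO22,WY22}, where the objective does not involve a second norm.

\subsubsection{Main Result and Applications}

\begin{theorem}\label{thm:fact}
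For every symmetric convex body $K\subset\R^m$ there is an online factorization algorithm such that, at all times $t$,
\[
w(Y_t)=O\big(m^{1/4}\log^{3/2}(2m)\big)\cdot\lambda_K(v_1,\dots,v_t).
\]
If $K$ is a polytope with at most $2N$ facets, there is also one with $w(Y_t)=O(\log 2N)\cdot\lambda_K(v_1,\dots,v_t)$.
\end{theorem}

We prove Theorem~\ref{thm:fact} in Section~\ref{sec:alg}. The discrepancy upper bounds follow from it in Section~\ref{sec:disc}, by the reduction that~\cite{NTU26} gave for the maximum norm.

\subsubsection{Techniques}

Suppose that $\lambda_K(V)\le1$, and let $X$ be a good offline solution. We choose coordinates in which $w(I)=1$ and $\tr(X^{1/2})=O(m)$, and run two algorithms side by side.

The first adds multiples of $v_tv_t^T$ to a matrix $M$ and outputs $P=M^{2/3}$. It is a variant of the primal-dual algorithm of~\cite{NTU26}, which uses $M^{1/2}$ to minimize the trace; see also Eghbali, Saunderson, and Fazel~\cite{ESF18}. As in~\cite{NTU26}, the output grows because the power function is operator monotone. What we need from this algorithm is an inequality that compares $P$ with $X$ directly, namely $\tr(X^{-1}P^{3/2})=O(m)$. If $P$ and $X$ were diagonal, with entries $p_i^2$ and $a_i^2$, then for any $R>0$ we could write
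\[
p_i\le Ra_i+\frac{p_i^3}{R^2a_i^2}.
\]
The ellipsoid of $P$ would then exceed $R$ times the offline ellipsoid by a total of only $O(m/R^2)$. We prove a version of this for general matrices.

The excess may still be large in the norm $\|\cdot\|_K$. The second algorithm deals with it by controlling finitely many linear functionals. It gives them exponential weights, as in online load balancing~\cite{AAFPW97}, and guarantees variance $O(k)$ for each member of a family of size $e^k$. We apply it to nets of the polar body $K^\circ$, which have radius $O(1/\sqrt k)$ by Sudakov's inequality. On a part of the excess that has rank $n$, the net contributes $\sqrt{kn}$ and the error of the net contributes $m/(R^2\sqrt{kn})$. The offline ellipsoid contributes $R$. All three terms equal $m^{1/4}$ when $R=m^{1/4}$ and $kn=\sqrt m$.

The lower bound has $r$ rounds. In each round the algorithm must leave an imbalance of about $r$ in a typical coordinate of a subspace of dimension about $r^2$. One of these coordinates is then selected, and the choice determines the subspace of the next round. The norm adds up the imbalances in the selected coordinates, so the algorithm pays about $r^2$. An offline coloring can balance the selected coordinates. However, the norm is fixed in advance, so that coloring must also do well against every other sequence of selections. We arrange this by making the subspaces of two sequences nearly orthogonal once the sequences differ, much as in a tree code~\cite{Sch96}. This takes about $r^4$ dimensions per round, and $r^5$ in total.

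\section{Preliminaries}

\subsection{Notational Conventions}

We write $[n]=\{1,\dots,n\}$, and $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. The operator, Frobenius, and trace norms are $\|\cdot\|_\op$, $\|\cdot\|_F$, and $\|\cdot\|_{\tr}$. The polar body $K^\circ$ satisfies $\|x\|_K=\max_{z\in K^\circ}\ip zx$. A random vector $\xi$ is \emph{$\sigma$-subgaussian} if $\E\exp(\ip\theta\xi^2/\sigma^2)\le2$ for all unit vectors $\theta$.

We use three standard facts about matrices~\cite[Chapters IV and V]{Bha97}. First, the map $M\mapsto M^p$ preserves the PSD order for $0<p\le1$, and inversion reverses it. Second, singular values satisfy $\sum_is_i(AB)^p\le\sum_is_i(A)^ps_i(B)^p$ for all $p>0$. In particular, $\|AB\|_{\tr}\le\|A\|_F\|B\|_F$. Third, a positive definite $Y$ satisfies $Y\succeq vv^T$ if and only if $v^TY^{-1}v\le1$.

\subsection{Gaussian Factorization Norms}

The function $\ell$ is a norm on matrices of a given size, and $\ell(B)=w(BB^T)$. It has the standard properties
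\begin{equation}\label{eq:ell}
\ell(BC)\le\ell(B)\|C\|_\op,\qquad w(Y+Y')\le w(Y)+w(Y'),\qquad \|B^Tz\|_2\le\ell(B)\ \text{ for }z\in K^\circ.
\end{equation}
The last one holds because $\|B^Tz\|_2^2=\E\ip z{Bg}^2$. We rely on the following known results.

\begin{lemma}[\cite{DNTT18}]\label{lem:dntt}
For every symmetric convex body $K\subset\R^m$ and every finite sequence $V$ in $\R^m$, we have $\lambda_K(V)\lesssim\log^{5/2}(2m)\hdisc_K(V)$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1]{KRR24}}]\label{lem:krr}
There is an online algorithm that, on any fixed sequence $r_1,\dots,r_T\in\R^d$ with $\|r_t\|_2\le1$, chooses random signs such that $x_1r_1+\dots+x_tr_t$ is $10$-subgaussian for every $t$.
\end{lemma}

\begin{lemma}[Talagrand's comparison inequality, {\cite[Section 8.6]{Ver18}}]\label{lem:tal}
Let $\xi\in\R^d$ be $10$-subgaussian, and let $S\subset\R^d$ be bounded and symmetric. For every $u\ge0$, with probability at least $1-2e^{-u^2}$,
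\[
\sup_{a\in S}\ip a\xi\lesssim\E\sup_{a\in S}\ip ag+u\sup_{a\in S}\|a\|_2 .
\]
\end{lemma}

\begin{lemma}[Sudakov's inequality, {\cite[Section 7.4]{Ver18}}]\label{lem:sud}
If $\ell(I)\le1$, then for every integer $k\ge1$ there is a set $\mathcal N_k\subset K^\circ$ of size at most $e^k$ such that each $z\in K^\circ$ has some $z'\in\mathcal N_k$ with $\|z-z'\|_2\lesssim1/\sqrt k$.
\end{lemma}

Our problems are unchanged if we apply the same invertible linear map to $K$ and to the input. We use this freedom to put $K$ in the position given by Lewis~\cite{Lew79}.

\begin{lemma}\label{lem:lewis}
After a linear change of coordinates, $\ell(I)=1$ and $\tr(A)\le m\,\ell(A)$ for all $m\times m$ matrices $A$.
\end{lemma}
\begin{proof}
Take a matrix that maximizes $|\det|$ subject to $\ell\le1$, and change coordinates so that it becomes $I$. Then $\ell(I)=1$. For $s\ge0$ we have $\det(I+sA)\le\ell(I+sA)^m\le(1+s\ell(A))^m$. Comparing derivatives at $s=0$ gives the claim.
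\end{proof}

\section{Online Factorization and Applications}

\subsection{The Online Factorization Model}

It is convenient to fix the scale of the input. In the \emph{bounded} online factorization problem, $K$ is in the position of Lemma~\ref{lem:lewis}, and we are promised that $\lambda_K(v_1,\dots,v_t)\le1$ at all times. A standard doubling argument removes the promise.

\begin{lemma}\label{lem:doubling}
Suppose that an algorithm for the bounded problem always outputs positive definite matrices of value at most $\rho$. Then there is an online factorization algorithm with $w(Y_t)\le4\rho\,\lambda_K(v_1,\dots,v_t)$ for all inputs and all $t$. Moreover, $Y_t$ is positive definite once a nonzero vector has arrived.
\end{lemma}
\begin{proof}
Output $0$ until the first nonzero vector arrives. From then on, let $h_t$ be the smallest integer power of two that is at least $\lambda_K(v_1,\dots,v_t)$. These numbers are positive and nondecreasing. For each value $h$ that they take, run a separate copy of the bounded algorithm on the vectors $v_t/h$ with $h_t=h$. The promise holds for each copy.

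Let $Y_t$ be the sum, over the copies started so far, of $h^2$ times the latest output of the copy. Then $Y_t\succeq Y_{t-1}$ and $Y_t\succeq v_tv_t^T$. By~\eqref{eq:ell},
\[
w(Y_t)\le\rho\,(h_t+h_t/2+\cdots)\le4\rho\,\lambda_K(v_1,\dots,v_t).\qedhere
\]
\end{proof}

\subsection{Application: Online Discrepancy Minimization}\label{sec:disc}

The next lemma is the reduction of~\cite{NTU26}, with Lemma~\ref{lem:tal} in place of a union bound over coordinates.

\begin{lemma}\label{lem:reduction}
Suppose that a deterministic online factorization algorithm outputs $Y_1,\dots,Y_T$, with $Y_t$ positive definite whenever $v_t\ne0$. Then we can choose signs online so that, for each $t$ and $u\ge0$, with probability at least $1-2e^{-u^2}$,
\[
\|x_1v_1+\dots+x_tv_t\|_K\lesssim(1+u)\,w(Y_t).
\]
\end{lemma}
\begin{proof}
Put $Y_0=0$ and $\Delta_t=(Y_t-Y_{t-1})^{1/2}$. Let $L_t$ be the $m\times mT$ matrix $(\Delta_1\ \cdots\ \Delta_t\ 0\ \cdots\ 0)$, so that $L_tL_t^T=Y_t$. Set $r_t=L_t^TY_t^{-1}v_t$, or $r_t=0$ if $v_t=0$. Then $\|r_t\|_2\le1$, since $Y_t\succeq v_tv_t^T$. Also $L_tr_s=v_s$ for all $s\le t$, because $r_s$ is supported on the first $ms$ coordinates.

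The sequence $r_1,\dots,r_T$ does not depend on the signs, so we may sign it using Lemma~\ref{lem:krr}. We get $\sum_{s\le t}x_sv_s=L_t\xi_t$, where $\xi_t$ is $10$-subgaussian. Now apply Lemma~\ref{lem:tal} with $S=L_t^TK^\circ$. Both $\E\sup_{a\in S}\ip ag$ and $\sup_{a\in S}\|a\|_2$ are at most $\ell(L_t)=w(Y_t)$.
\end{proof}

The algorithms of Theorem~\ref{thm:fact} come from Lemma~\ref{lem:doubling}, so they meet the hypothesis of Lemma~\ref{lem:reduction}. Integrating the tail bound and applying Lemma~\ref{lem:dntt} proves the expectation bound in Theorem~\ref{thm:ub} and the upper bound in Theorem~\ref{thm:facets}. The high probability bound in Theorem~\ref{thm:ub} follows by taking $u=\sqrt{\ln(2T^2)}$ and a union bound over $t$.

\section{General Online Factorization Algorithms}\label{sec:alg}

By Lemma~\ref{lem:doubling}, Theorem~\ref{thm:fact} reduces to the following statement, which we prove in this section.

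\begin{lemma}\label{lem:main}
The bounded problem has an algorithm with positive definite outputs of value $O(m^{1/4}\log^{3/2}(2m))$. If $K$ has at most $2N$ facets, it also has one with positive definite outputs of value $O(\log2N)$.
\end{lemma}

For the analysis, fix a time $t$. Let $X_0$ attain $\lambda_K(v_1,\dots,v_t)\le1$, and put $X=X_0+I$. By~\eqref{eq:ell} and Lemma~\ref{lem:lewis},
\begin{equation}\label{eq:X}
X\succeq I,\qquad v_s^TX^{-1}v_s\le1\ \ (s\le t),\qquad \ell(X^{1/2})\le2,\qquad\tr(X^{1/2})\le2m.
\end{equation}
Moreover, every $z\in K^\circ$ satisfies $\|z\|_2\le1$ and $z^TXz\le4$. The algorithms do not know $X$.

\subsection{Factorization with Small Excess}

Our first algorithm starts with $M=I$ and proceeds as follows.

\begin{figure}[H]
\begin{framed}
\noindent Receive $v_t$.\\
\textbf{While} $v_t^TM^{-2/3}v_t>1$: increase $M$ continuously, with $dM=v_tv_t^T\,dy$.\\
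\textbf{Output} $P_t=M^{2/3}$.
\end{framed}
\vspace{-4mm}\caption{Factorization with small excess}\label{fig:power}
\end{figure}

\begin{lemma}\label{lem:power}
The algorithm in Figure~\ref{fig:power} is an online factorization algorithm. The eigenvalues of $P_t^{1/2}$ lie in $[1,4m]$, and $\tr(X^{-1}P_t^{3/2})\le11m$.
\end{lemma}
\begin{proof}
Let $s$ be $m$ plus the total increase of $y$ over all steps so far. While a vector $v$ is being processed,
\[
\frac{d}{dy}\tr(M^{1/3})=\frac13\,v^TM^{-2/3}v>\frac13 .
\]
Initially $s=\tr(M^{1/3})$, so $s\le3\tr(M^{1/3})$ at all times. By~\eqref{eq:X}, we also have $\tr(X^{-1}M)\le s$.

Write $M^{1/2}=X^{1/2}\cdot X^{-1/2}M^{1/2}$. The singular value inequality with $p=2/3$, followed by H\"older's inequality, gives
\[
\tr(M^{1/3})\le\sum_is_i(X^{1/2})^{2/3}\,s_i(X^{-1/2}M^{1/2})^{2/3}
\le\tr(X^{1/2})^{2/3}\,\tr(X^{-1}M)^{1/3}\le(2m)^{2/3}s^{1/3}.
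\]
It follows that $s\le3^{3/2}\cdot2m\le11m$, and then that $\tr(M^{1/3})\le4m$. Since $M\succeq I$, this proves both stated bounds.

As $s$ is bounded, the loop terminates, and at that point $P_t\succeq v_tv_t^T$. Finally, $P_t\succeq P_{t-1}$ because $M$ only increases and the power $2/3$ preserves the PSD order.
\end{proof}

We next show that $P_t$ is covered by a multiple of $X$, apart from an error of small trace norm.

\begin{lemma}\label{lem:excess}
For every $R>0$ we can write $P_t^{1/2}=X^{1/2}C+E$, where
\[
\|C\|_\op\le R\sqrt{\log_2(8m)}\qquad\text{and}\qquad\|E\|_{\tr}\le22m/R^2 .
\]
\end{lemma}
\begin{proof}
Write $P=P_t$. Let $\Pi_j$ be the projection onto the eigenvectors of $P^{1/2}$ with eigenvalues in $[2^j,2^{j+1})$. By Lemma~\ref{lem:power}, at most $\log_2(8m)$ of these projections are nonzero. Define $D_j=X^{-1/2}P^{1/2}\Pi_j$ and $a_j=\tr(X^{-1}P^{3/2}\Pi_j)$. Then $\sum_ja_j\le11m$. Since $P\Pi_j\preceq2^{-j}P^{3/2}\Pi_j$,
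\[
\|D_j\|_F^2=\tr(X^{-1}P\Pi_j)\le2^{-j}a_j .
\]
Let $\Theta_j$ be the projection onto the right singular vectors of $D_j$ with singular values greater than $R$. Its range lies in that of $\Pi_j$, and its rank is at most $2^{-j}a_j/R^2$. Set
\[
C=\sum_jD_j(\Pi_j-\Theta_j),\qquad E=\sum_jP^{1/2}\Theta_j .
\]
Then $X^{1/2}C+E=P^{1/2}$. For any vector $x$, the Cauchy--Schwarz inequality gives
\[
\|Cx\|_2\le R\sum_j\|\Pi_jx\|_2\le R\sqrt{\log_2(8m)}\,\|x\|_2 .
\]
Finally, $\|E\|_{\tr}\le\sum_j2^{j+1}\rank(\Theta_j)\le2\sum_ja_j/R^2\le22m/R^2$.
\end{proof}

\subsection{Factorization for Finitely Many Functionals}

Our second algorithm uses the matrix geometric mean~\cite[Chapter 4]{Bha07}. For positive definite $W$ and $M$, let
\[
G(W,M)=W^{-1/2}(W^{1/2}MW^{1/2})^{1/2}W^{-1/2},\qquad F(W,M)=\tr\big(W\,G(W,M)\big).
\]
The matrix $G=G(W,M)$ is the unique positive definite solution of $GWG=M$. It is nondecreasing in $M$ because the square root preserves the PSD order. Uniqueness gives $G(W,M)^{-1}=G(M,W)$, so $G$ is nonincreasing in $W$. Next,
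\[
F(W,M)=\tr\big((W^{1/2}MW^{1/2})^{1/2}\big)=\|M^{1/2}W^{1/2}\|_{\tr}
\]
is symmetric in $W$ and $M$, and nondecreasing in each. Differentiating the middle expression gives
\begin{equation}\label{eq:dF}
\frac{d}{dy}F(W,M+yvv^T)\Big|_{y=0}=\frac12\,v^TG^{-1}v .
\end{equation}

\begin{lemma}\label{lem:finite}
Let $Z$ be a finite family of points of $K^\circ$ that spans $\R^m$. Let $\pi(z)>0$ be weights with $\sum_{z\in Z}\pi(z)\le1$. There is an algorithm for the bounded problem whose outputs $Q_t\succeq I$ satisfy
\[
z^TQ_tz\le16\log_2(4/\pi(z))\qquad\text{for all }z\in Z.
\]
\end{lemma}
\begin{proof}
The algorithm maintains matrices $Q$ and $M$. These determine
\[
n(z)=\lfloor z^TQz/16\rfloor,\qquad W=\sum_{z\in Z}\pi(z)2^{n(z)}zz^T,\qquad G=G(W,M).
\]
Initially $Q=I$, so every $n(z)$ is zero. Call the resulting weight matrix $W_0$ and start with $M=W_0$, so that $G=I$.

\begin{figure}[H]
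\begin{framed}
\noindent Receive $v_t$.\\
\textbf{While} $v_t^TG^{-1}v_t>1$:\\
\hspace*{1.5em}Holding $W$ fixed, increase $M$ with $dM=v_tv_t^T\,dy$, and increase $Q$ with $dQ=dG$.\\
\hspace*{1.5em}Whenever some $n(z)$ increases, recompute $W$ and $G$, leaving $Q$ unchanged.\\
\textbf{Output} $Q_t=Q$.
\end{framed}
\vspace{-4mm}\caption{Factorization for finitely many functionals}
\end{figure}

The matrices $Q$ and $W$ never decrease. Recomputing $W$ can only decrease $G$, so $Q\succeq G$ at all times. Hence $Q_t\succeq v_tv_t^T$ when the loop ends.

Let $F=F(W,M)$ and $\Phi=\sum_z\pi(z)2^{n(z)}$. We bound $F$ from above and below in terms of $\Phi$.

For the upper bound, let $s$ be $\tr(W_0)$ plus the total increase of $y$. Initially $F=s$. By~\eqref{eq:dF}, $F$ grows at rate greater than $1/2$ while $y$ increases, and recomputing $W$ does not decrease $F$. So $s\le2F$. By~\eqref{eq:X} we have $\tr(X^{-1}M)\le s$, and $z^TXz\le4$ gives $\tr(WX)\le4\Phi$. Therefore
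\[
F^2=\|M^{1/2}X^{-1/2}\cdot X^{1/2}W^{1/2}\|_{\tr}^2\le\tr(X^{-1}M)\tr(WX)\le8F\Phi,
\]
which means that $F\le8\Phi$.

For the lower bound, note that while $W$ is fixed,
\[
dF=\tr(W\,dQ)=\sum_z\pi(z)2^{n(z)}\,d(z^TQz).
\]
Initially $F=\sum_z\pi(z)z^TQz$, and the jumps of $F$ are nonnegative. So at all times
\[
F\ge\sum_z\pi(z)\int_0^{z^TQz}2^{\lfloor u/16\rfloor}\,du\ge16\sum_z\pi(z)\big(2^{n(z)}-1\big)\ge16(\Phi-1).
\]

The two bounds give $\Phi\le2$. Thus $n(z)\le\log_2(2/\pi(z))$, which proves the stated inequality. It also shows that $W$ changes finitely many times and that $s\le32$, so the loop terminates.
\end{proof}

\subsection{Combining the Two Factorizations}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We begin with polytopes. Write $\|x\|_K=\max_{i\le N}|\ip{z_i}x|$, and apply Lemma~\ref{lem:finite} to $z_1,\dots,z_N$ with equal weights. Each $\ip{z_i}{Q_t^{1/2}g}$ is a centered Gaussian of variance $O(\log2N)$. The usual bound on the maximum of $N$ Gaussians gives $w(Q_t)\lesssim\log2N$.

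For general $K$, let $Z$ consist of the nets $\mathcal N_1,\dots,\mathcal N_m$ from Lemma~\ref{lem:sud}, together with a basis of $\R^m$ contained in $K^\circ$. Give weight $e^{-2k}$ to each point of $\mathcal N_k$ and weight $1/(3m)$ to each basis vector. The total weight is less than one, and Lemma~\ref{lem:finite} gives $z^TQ_tz\le80k$ for $z\in\mathcal N_k$. We run both algorithms and output
\[
Y_t=2(P_t^{-1}+Q_t^{-1})^{-1}.
\]
These matrices are positive definite and nondecreasing, and $v_t^TY_t^{-1}v_t\le1$. They also satisfy $Y_t\preceq2P_t$ and $Y_t\preceq2Q_t$.

Let $B=Y_t^{1/2}$. From $Y_t\preceq2Q_t$ we get
\begin{equation}\label{eq:net}
\|B^Tz\|_2^2\le160k\qquad\text{for all }z\in\mathcal N_k .
\end{equation}
From $Y_t\preceq2P_t$ we get $\|P_t^{-1/2}B\|_\op\le\sqrt2$. Apply Lemma~\ref{lem:excess} with $R=m^{1/4}$, and multiply on the right by $P_t^{-1/2}B$. This gives
\[
B=X^{1/2}C+E,\qquad\|C\|_\op\lesssim m^{1/4}\sqrt{\log2m},\qquad\|E\|_{\tr}\lesssim\sqrt m,
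\]
for new matrices $C$ and $E$.

Order the right singular vectors of $E$ by decreasing singular value. For each power of two $n\le m$, let $\Lambda_n$ be the projection onto those with indices in $[n,2n)$. These projections sum to $I$, and $\Lambda_n$ has rank at most $n$. The corresponding singular values are at most $\|E\|_{\tr}/n$, so
\[
\|E\Lambda_n\|_F\lesssim\sqrt{m/n}.
\]
There are at most $\log_2(2m)$ values of $n$. It therefore suffices to show that $\ell(B\Lambda_n)\lesssim m^{1/4}\sqrt{\log2m}$ for each of them.

Suppose first that $n>\sqrt m$. Since $K^\circ$ lies in the Euclidean unit ball, $\|\cdot\|_K\le\|\cdot\|_2$. By~\eqref{eq:ell} and~\eqref{eq:X},
\[
\ell(B\Lambda_n)\le2\|C\|_\op+\|E\Lambda_n\|_F\lesssim m^{1/4}\sqrt{\log2m}.
\]

Now suppose that $n\le\sqrt m$. Let $k=\lceil\sqrt m/n\rceil$, so that $k\le m$ and $\sqrt m\le kn\le2\sqrt m$. For $z\in K^\circ$, let $z'$ be a closest point of $\mathcal N_k$, and write
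\[
\ip z{B\Lambda_ng}=\ip{B^Tz'}{\Lambda_ng}+\ip{z-z'}{X^{1/2}C\Lambda_ng}+\ip{z-z'}{E\Lambda_ng}.
\]
We bound the first term by~\eqref{eq:net}, the second using $z-z'\in2K^\circ$, and the third by Lemma~\ref{lem:sud}. Maximizing over $z$ gives
\[
\|B\Lambda_ng\|_K\lesssim\sqrt k\,\|\Lambda_ng\|_2+\|X^{1/2}C\Lambda_ng\|_K+\frac{\|E\Lambda_ng\|_2}{\sqrt k}.
\]
Taking $L^2$ norms over $g$, we conclude that
\[
\ell(B\Lambda_n)\lesssim\sqrt{kn}+\|C\|_\op+\sqrt{\frac m{kn}}\lesssim m^{1/4}\sqrt{\log2m}.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb} and the lower bound in Theorem~\ref{thm:facets}. Both come from a single construction. Fix an integer $r\ge2$, and set
\[
k=r^2,\qquad b=64k,\qquad n=b^2 .
\]
There will be $r$ rounds. Each round has $k$ vectors, which lie in a $b$-dimensional subspace of a copy of $\R^n$. We need two auxiliary objects, both obtained by standard probabilistic arguments. The first is a matrix whose columns cannot be balanced in a typical coordinate.

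\begin{lemma}\label{lem:H}
There is a matrix $H\in\{\pm1\}^{b\times k}$ with $\|H\|_\op\lesssim\sqrt b$ such that $\|Hx\|_1\ge b\sqrt k/32$ for all $x\in\{\pm1\}^k$.
\end{lemma}
\begin{proof}
Choose the entries independently and uniformly. For fixed $x$, the coordinates of $Hx$ are independent, with second moment $k$ and fourth moment at most $3k^2$. By the Paley--Zygmund inequality, each has absolute value at least $\sqrt k/2$ with probability at least $3/16$. By Hoeffding's inequality, the probability that fewer than $b/16$ of them do so is at most $e^{-b/32}=e^{-2k}$. Thus the $\ell_1$ bound fails for some $x$ with probability at most $(2/e^2)^k<1/2$. The operator norm bound holds with probability at least $1/2$~\cite[Theorem 4.4.5]{Ver18}.
\end{proof}

The second is a tree of nearly orthogonal subspaces.

\begin{lemma}\label{lem:U}
There are $n\times b$ matrices $U_p$ with orthonormal columns, indexed by the strings $p$ over $[b]$ of length less than $r$, with the following property. For all distinct $p,q$ of the same length and all $a\in[b]$,
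\[
\|U_p^TU_qe_a\|_2^2\lesssim b/n .
\]
\end{lemma}
\begin{proof}
Choose the matrices independently and uniformly. Then $\|U_p^TU_qe_a\|_2$ is distributed as the norm of the first $b$ coordinates of a uniform point on the unit sphere in $\R^n$. This is a $1$-Lipschitz function of the point, with mean at most $\sqrt{b/n}$. By concentration on the sphere~\cite[Theorem 5.1.4]{Ver18}, it exceeds a large enough constant multiple of $\sqrt{b/n}$ with probability at most $e^{-2b}$. The number of triples $(p,q,a)$ is at most $b^{2r}\le e^b$, so a union bound applies.
\end{proof}

\begin{theorem}\label{thm:construction}
For all $r\ge2$ and $m\ge4096r^5$, there is a symmetric polytope $K\subset\R^m$, with at most $2((128r^2)^r+m)$ facets, and a family of sequences of $r^3$ vectors with the following properties.
\begin{enumerate}
\item For every randomized online algorithm, some sequence in the family has $\E\|\sum_tx_tv_t\|_K\ge r^2/32$.
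\item Every sequence $V$ in the family has $\hdisc_K(V)\lesssim r\sqrt{\log r}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Divide the first $rn=4096r^5$ coordinates of $y\in\R^m$ into blocks $y^{(1)},\dots,y^{(r)}\in\R^n$. For $\omega\in[b]^r$, write $\omega_{<j}=(\omega_1,\dots,\omega_{j-1})$ and $u_j(\omega)=U_{\omega_{<j}}e_{\omega_j}$. Define
\[
\|y\|_K=\max\Big\{\ \max_{\omega\in[b]^r}\sum_{j=1}^r\big|\ip{u_j(\omega)}{y^{(j)}}\big|,\ \ \frac{\|y\|_\infty}{rk\sqrt b}\ \Big\}.
\]
The second term is there only to make this a norm. Expanding the absolute values shows that $\|\cdot\|_K$ is the largest absolute value of at most $(2b)^r+m$ linear functionals, which gives the bound on the number of facets.

Let $h_1,\dots,h_k$ be the columns of $H$. For each $\omega\in[b]^r$ we define a sequence $V_\omega$ in $r$ rounds. The $i$-th vector of round $j$ equals $U_{\omega_{<j}}h_i$ in block $j$ and is zero elsewhere. All $rk$ vectors have Euclidean norm $\sqrt b$. So the second term of the norm is at most $1$ on any signed sum of some of them.

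\emph{The online cost.} Choose $\omega$ uniformly at random, and let $x^{(j)}\in\{\pm1\}^k$ be the signs chosen in round $j$. The first $j$ rounds depend only on $\omega_{<j}$, so $x^{(j)}$ is independent of $\omega_j$. Block $j$ of the final sum is $U_{\omega_{<j}}Hx^{(j)}$, and its inner product with $u_j(\omega)$ is $(Hx^{(j)})_{\omega_j}$. By Lemma~\ref{lem:H},
\[
\E\Big\|\sum_tx_tv_t\Big\|_K\ge\sum_{j=1}^r\E\big|(Hx^{(j)})_{\omega_j}\big|=\sum_{j=1}^r\frac{\E\|Hx^{(j)}\|_1}b\ge\frac{r\sqrt k}{32}=\frac{r^2}{32}.
\]
Some fixed $\omega$ therefore has expected cost at least $r^2/32$.

\emph{The offline cost.} Fix $\omega$ and a subsequence of $V_\omega$. Within each round, group the vectors of the subsequence into pairs, leaving at most one unpaired. For a pair $\{i,i'\}$ in round $j$, draw an independent uniform sign $\varepsilon$, and give the two vectors the signs $\varepsilon H_{\omega_j,i}$ and $-\varepsilon H_{\omega_j,i'}$. Give each unpaired vector an independent uniform sign.

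Block $j$ of the signed sum is $U_{\omega_{<j}}f_j$, where $f_j\in\R^b$ is the corresponding signed sum of the columns $h_i$. Each pair cancels in coordinate $\omega_j$, so
\begin{equation}\label{eq:cancel}
|(f_j)_{\omega_j}|\le1 .
\end{equation}
For any $\theta\in\R^b$, the variable $\ip\theta{f_j}$ is a linear combination of independent signs, whose squared coefficients sum to at most
\begin{equation}\label{eq:var}
2\|H^T\theta\|_2^2\lesssim b\,\|\theta\|_2^2 .
\end{equation}
Different rounds use independent signs. We will use the fact that the largest absolute value of $L$ such combinations, each with squared coefficients summing to at most $\sigma^2$, has expectation $O(\sigma\sqrt{\log2L})$.

Consider any $\omega'\in[b]^r$. Let $\tau$ be the first index with $\omega'_\tau\ne\omega_\tau$, or $\tau=r+1$ if $\omega'=\omega$. We split the sum $\sum_j|\ip{u_j(\omega')}{U_{\omega_{<j}}f_j}|$ into three parts.

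\begin{itemize}
\item For $j<\tau$, the term is $|(f_j)_{\omega_j}|$. By~\eqref{eq:cancel}, these terms sum to at most $r$.

\item For $j=\tau\le r$, the term is $|(f_\tau)_{\omega'_\tau}|$, which is at most $\max_j\|f_j\|_\infty$. By~\eqref{eq:var}, this maximum has expectation $O(\sqrt{b\log(2rb)})=O(r\sqrt{\log r})$.

\item For $j>\tau$, the term is $|\ip{\theta_j}{f_j}|$, where $\theta_j=U_{\omega_{<j}}^Tu_j(\omega')$. Here $\omega'_{<j}\ne\omega_{<j}$, so Lemma~\ref{lem:U} gives $\|\theta_j\|_2^2\lesssim b/n$. The sum of these terms is the maximum of $\sum_{j>\tau}\eta_j\ip{\theta_j}{f_j}$ over $\eta\in\{\pm1\}^r$. For fixed $\omega'$ and $\eta$, the squared coefficients of this combination sum to $O(rb^2/n)=O(r)$, by~\eqref{eq:var}. There are $(2b)^r$ pairs $(\omega',\eta)$, so the maximum over all of them has expectation $O(\sqrt{r\cdot r\log(2b)})=O(r\sqrt{\log r})$.
\end{itemize}

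Each of the three bounds holds uniformly over $\omega'$. The random signed sum therefore has expected norm $O(r\sqrt{\log r})$, and some choice of signs achieves this. Since the subsequence was arbitrary, the bound on $\hdisc_K(V_\omega)$ follows.
\end{proof}

Theorem~\ref{thm:construction} gives competitive ratio $\Omega(r/\sqrt{\log r})$. Taking $r=\lfloor(m/4096)^{1/5}\rfloor$ proves Theorem~\ref{thm:lb}.

For the lower bound in Theorem~\ref{thm:facets}, take $r=\lfloor c\log N/\log m\rfloor$ for a small absolute constant $c>0$. If $r<2$, the claimed ratio is $O(1)$, and a single nonzero vector already forces ratio $1$. Otherwise, $N\le\exp(m^{1/5})$ gives $4096r^5\le m$, and the choice of $c$ gives $(128r^2)^r\le N/2$. Since also $m\le N/2$, the polytope has at most $2N$ facets. The resulting ratio is $\Omega(r/\sqrt{\log r})=\Omega(\log N/\log^{3/2}m)$.

\end{document}
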